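\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}

\title[A Linear Iteration for a Constrained MEMS Model]{A Linear Iteration for a Constrained MEMS Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Lauren\c{c}ot and Walker that their constrained MEMS model has a maximal stationary solution for every voltage, with a positive and finite threshold separating unzipped from zipped states. The solution is obtained as the decreasing limit of solutions to linear equations with bounded coefficients. These satisfy the constraint automatically, so that no result on obstacle problems or maximal monotone operators is needed. The same truncation also yields energy solutions to the evolution problem without time discretization.
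\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the construction of solutions, and above all of stationary solutions, to
\begin{subequations}\label{P}
\begin{align}
\partial_t u-\Delta u+\partial\mathbb{I}_{[-1,\infty)}(u)&\owns-\frac{\lambda}{2(1+u+W(x))^2}\,, && t>0\,,\quad x\in D\,,\\
u&=0\,, && t>0\,,\quad x\in\partial D\,,\\
u(0)&=u_0\,, && x\in D\,.
\end{align}
\end{subequations}
This model for a microelectromechanical system (MEMS) is due to Lauren\c{c}ot and Walker \cite{LWmodel,LW}. The unknown $u$ is the deflection of a membrane attracted by a ground plate at height $-1$. The parameter $\lambda>0$ measures the strength of the applied voltage, and $W\ge0$ describes a dielectric coating. The set $\partial\mathbb{I}_{[-1,\infty)}(r)$ is $\{0\}$ for $r>-1$, is $(-\infty,0]$ for $r=-1$, and is empty for $r<-1$. Thus the membrane may rest on the plate but may not cross it. A state $u\ge-1$ is called \emph{zipped} if $\{u=-1\}$ has positive measure, and \emph{unzipped} if this is a null set.

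In the classical model without coating and constraint, stationary solutions disappear at large voltages \cite{Pe02,GhG07}. The main theorem on stationary solutions in \cite{LW}, Theorem~2.2 there, states that \eqref{P} always has a maximal stationary solution, which becomes zipped instead. Its proof, the only one we know of, uses an iteration in which every step is an obstacle problem with data in $L_1(D)$. It draws on the nonlinear theory of Brezis and Strauss \cite{BS73} to solve these problems, to order both the solutions and their multipliers, to identify the limit, and to obtain its regularity. Positivity of the threshold is deduced from the existence theory for the classical model.

All of this can be dispensed with. We write the electrostatic force as $Q(u)(1+u)$ and solve the linear equations
\begin{equation}\label{scheme}
\Delta v_{n+1}=\min\{n+1,Q(v_n)\}\,(1+v_{n+1})\,,\qquad v_0=0\,,
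\end{equation}
with zero boundary values. The factor $1+v_{n+1}$ keeps the iterates above $-1$. Since $Q$ is non-increasing, they decrease and stay above every subsolution, and their Laplacians lie between $0$ and $\lambda/(2W^2)$. One passage to the limit then gives existence, maximality, and regularity together. Both bounds on the threshold come from the torsion function of $D$.

The ingredients of \eqref{scheme} have well-known antecedents. Multiplying an absorption term by the ratio of the new to the old iterate, in order to preserve positivity, is Patankar's device in numerical analysis \cite{Pa80}. Freezing a coefficient and relaxing its truncation along the iteration is the relaxed Ka\v{c}anov method, see \cite{DFTW20} for the $p$-Laplacian. Maximal solutions to equations with singular absorption are constructed in \cite{DMO87}, by monotone iteration, and in \cite{DM03}, where a free boundary is allowed. Replacing a constraint by a cut-off of the force is the bounded penalization of \cite{LS69,BN82}, used for parabolic problems with integrable data in \cite{Pa00}. Finally, estimating a pull-in threshold by a barrier and a test function is standard \cite{Pe02,GhG07,LW}. The contribution of this note is the observation that, for \eqref{P}, linearization and penalization combine into a single monotone sequence which converges to the maximal solution.

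\section{Main Results}

As in \cite{LW}, $D\subset\R^d$, $d\ge1$, is a smooth bounded domain, and
\begin{equation}\label{W}
W:D\to[0,\infty)\ \text{ is measurable with }\ 1/W\in L_2(D)\,.
\end{equation}
Pointwise relations are meant almost everywhere. For $v\ge-1$ we put
\begin{equation}\label{g}
g_W(v):=\frac{1}{2(1+v+W)^2}\,,\qquad\text{so that}\qquad 0<g_W(v)\le\frac1{2W^2}\in L_1(D)\,.
\end{equation}
We write $\mathring H^1(D)$ for the functions in $H^1(D)$ with zero trace, and $D(\Delta_1)$ for the functions $w\in W_1^1(D)$ with zero trace and $\Delta w\in L_1(D)$. Lastly, $e\in C^2(\bar D)$ is the torsion function and $m$ its maximum:
\[
-\Delta e=1\ \text{ in } D\,,\qquad e=0\ \text{ on }\partial D\,,\qquad m:=\|e\|_\infty\,.
\]
It is positive in $D$.

\subsection{Stationary Problem}

We spell out the differential inclusion as follows.

\begin{definition}\label{D1}
Let $u\in D(\Delta_1)$ with $u\ge-1$. It is a \emph{stationary solution} to \eqref{P} if $\Delta u\le\lambda g_W(u)$ in $D$, with equality in $\{u>-1\}$. It is a \emph{subsolution} if $\Delta u\ge\lambda g_W(u)$ in $\{u>-1\}$. A stationary solution is \emph{maximal} if it lies above every subsolution, and hence above every stationary solution.
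\end{definition}

In view of \eqref{g}, these are exactly the stationary solutions of \cite[Definition~2.1]{LW}. A subsolution $\sigma$ in the sense of \cite[Definition~3.2]{LW} satisfies $-\Delta\sigma+\partial\mathbb{I}_{[-1,\infty)}(\sigma)\owns F$ for some $F\le-\lambda g_W(\sigma)$, and is therefore a subsolution in the above sense. Consequently, the next statement contains all of \cite[Theorem~2.2]{LW}.

\begin{thm}[{\bf Maximal Stationary Solutions}]\label{T1}
Assume \eqref{W}.
\begin{itemize}
\item[(i)] For each $\lambda>0$, problem \eqref{P} has a maximal stationary solution $U_\lambda$. It belongs to $\mathring H^1(D)\cap D(\Delta_1)$ and satisfies $-1\le U_\lambda\le0$.
\item[(ii)] If $p\in(1,\infty)$ and $1/W\in L_{2p}(D)$, then $U_\lambda\in W_p^2(D)$.
\item[(iii)] If $\lambda_1<\lambda_2$, then $U_{\lambda_1}\ge U_{\lambda_2}$.
\item[(iv)] There is $\Lambda_z\in(0,\infty)$ such that $U_\lambda$ is unzipped if $\lambda<\Lambda_z$ and zipped if $\lambda>\Lambda_z$. More precisely,
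\begin{equation}\label{bounds}
\frac{8}{27m}\le\Lambda_z\le\frac{|D|}{\|e\,g_W(0)\|_1}\,.
\end{equation}
\end{itemize}
\end{thm}

Section~\ref{S3} contains the whole proof. Besides basic facts on Sobolev spaces, the Lax--Milgram theorem, and the classical maximum principle, it uses only the solvability of Poisson's equation $\Delta v=f$ with zero boundary values: in $C^2(\bar D)$ if $f\in C^\infty(\bar D)$ and, for (ii), in $W_p^2(D)$ if $f\in L_p(D)$ with $1<p<\infty$ \cite[Theorems~6.14 and~9.15]{GT}.

\subsection{Evolution Problem}

As a complement, which is not needed for Theorem~\ref{T1}, we show that the truncation in \eqref{scheme} also shortens the construction of time-dependent solutions. On $\mathcal A:=\{v\in\mathring H^1(D)\,;\,v\ge-1\}$ the energy is given by
\[
\mathcal E_W(v):=\frac12\|\nabla v\|_2^2-\frac\lambda2\int_D\frac{\rd x}{1+v+W}\,.
\]

\begin{thm}[{\bf Energy Solutions}]\label{T2}
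Assume \eqref{W}. Let $\lambda>0$, $u_0\in\mathcal A\cap L_\infty(D)$, and $M:=\|(u_0)_+\|_\infty$. There is a function $u\le M$ such that, for every $t>0$,
\[
u\in W_2^1(0,t;L_2(D))\cap L_\infty(0,t;\mathring H^1(D))\cap L_1(0,t;D(\Delta_1))\,,\qquad u(t)\in\mathcal A\,,
\]
the function $\zeta:=\Delta u-\lambda g_W(u)-\partial_tu$ satisfies $\zeta\in\partial\mathbb{I}_{[-1,\infty)}(u)$, and
\begin{gather}
\int_D(u(t)-u_0)\vartheta\,\rd x=-\int_0^t\!\int_D\big[\nabla u\cdot\nabla\vartheta+(\zeta+\lambda g_W(u))\vartheta\big]\,\rd x\,\rd s\,,\label{weak}\\
\int_0^t\|\partial_tu\|_2^2\,\rd s+\mathcal E_W(u(t))\le\mathcal E_W(u_0)\,,\label{energy}
\end{gather}
where $\vartheta\in\mathring H^1(D)\cap L_\infty(D)$ is arbitrary.

Suppose further that $u\ge\kappa-1$ in $(0,T)\times D$ for some $\kappa,T>0$, and let $p\in(1,\infty)$. Then $u\in C^1((0,T);L_p(D))\cap C((0,T);W_p^2(D))$, and $u\in C^1([0,T);L_p(D))$ if and only if $u_0\in W_p^2(D)$.
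\end{thm}

This is \cite[Theorem~2.4]{LW} with two changes. The dissipation term in \eqref{energy} carries a factor $1/2$ there. Also, differentiability up to $t=0$ is stated there without the condition $u_0\in W_p^2(D)$, which is in fact necessary. The proof in Section~\ref{S4} avoids the implicit Euler scheme and the uniform integrability estimates of \cite{LW}. We do not revisit the results of that paper on uniqueness, large time behavior, or the one-dimensional case.

\section{Stationary Solutions}\label{S3}

We begin with two classical properties of the Laplacian in $L_1(D)$, the second being a form of Kato's inequality \cite{Ka72,BS73}. Their proofs are included for completeness.

\begin{lem}\label{L1}
Let $w\in D(\Delta_1)$.
\begin{itemize}
\item[(a)] If $\varphi\in C^2(\bar D)$ vanishes on $\partial D$, then $\int_Dw\Delta\varphi\,\rd x=\int_D\varphi\Delta w\,\rd x$. Moreover, $\|w\|_1\le m\|\Delta w\|_1$.
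\item[(b)] If $\Delta w\ge0$ in $\{w>0\}$, then $w\le0$ in $D$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Both integrals equal $-\int_D\nabla w\cdot\nabla\varphi\,\rd x$. For the first, this holds because $w$ has zero trace. For the second, test $\Delta w$ with $\eta_k\varphi$, where $\eta_k\in C_c^\infty(D;[0,1])$ equals $1$ at distance more than $1/k$ from $\partial D$ and $|\nabla\eta_k|\le Ck$. Since $\varphi\nabla\eta_k$ is uniformly bounded and tends to zero pointwise, we may let $k\to\infty$.

Given $\psi\in C_c^\infty(D)$ with $|\psi|\le1$, now choose $\varphi$ with $\Delta\varphi=\psi$. Then $|\varphi|\le e$ by the maximum principle. Hence $\int_Dw\psi\,\rd x\le m\|\Delta w\|_1$, and we take the supremum over $\psi$.

(b) Let $f_k\in C_c^\infty(D)$ converge to $\Delta w$ in $L_1(D)$, and let $w_k\in C^2(\bar D)$ solve $\Delta w_k=f_k$ with zero boundary values. By (a), $w_k\to w$ in $L_1(D)$ and, along a subsequence, almost everywhere. With $\tau(r):=\min\{r_+,1\}$ we obtain
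\[
\|\nabla\tau(w_k)\|_2^2=-\int_D\tau(w_k)f_k\,\rd x\longrightarrow-\int_D\tau(w)\Delta w\,\rd x\le0\,.
\]
Poincar\'e's inequality gives $\tau(w)=0$.
\end{proof}

For $0\le q\in L_\infty(D)$, let $S(q)\in\mathring H^1(D)$ be the solution $v$ to the linear equation
\[
\Delta v=q\,(1+v)\quad\text{in }D
\]
provided by the Lax--Milgram theorem. Clearly, $S(q)\in D(\Delta_1)$ and $S(0)=0$.

\begin{lem}\label{L2}
Let $0\le q\in L_\infty(D)$. Then $S(q)\ge-1$. If $\sigma\in D(\Delta_1)$ satisfies $\Delta\sigma\ge q(1+\sigma)$ in $\{\sigma>-1\}$, then $\sigma\le S(q)$. In particular, $S(\tilde q)\le S(q)$ if $q\le\tilde q\in L_\infty(D)$.
\end{lem}

\begin{proof}
Testing the equation for $v:=S(q)$ with $z:=\min\{1+v,0\}\in\mathring H^1(D)$ gives $\int_D(|\nabla z|^2+qz^2)\,\rd x=0$, so $v\ge-1$. The set $\{\sigma>v\}$ is thus contained in $\{\sigma>-1\}$, and on it we have $\Delta(\sigma-v)\ge q(\sigma-v)\ge0$. Hence $\sigma\le v$ by Lemma~\ref{L1}~(b). For the last assertion take $\sigma=S(\tilde q)$.
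\end{proof}

We now fix $\lambda>0$ and set, for $v\ge-1$,
\[
Q(v):=\frac{\lambda g_W(v)}{1+v}\in(0,\infty]\,,
\]
with $Q(v)=\infty$ where $v=-1$. Note that $v\le\tilde v$ implies $Q(v)\ge Q(\tilde v)$. The scheme \eqref{scheme} reads
\begin{equation}\label{iter}
q_0:=0\,,\qquad v_n:=S(q_n)\,,\qquad q_{n+1}:=\min\{n+1,Q(v_n)\}\,,\qquad n\ge0\,.
\end{equation}

\begin{prop}[{\bf Convergence of the Iteration}]\label{P1}
The sequence $(v_n)_{n\ge0}$ decreases to a maximal stationary solution $U_\lambda\in\mathring H^1(D)\cap D(\Delta_1)$, and
\begin{equation}\label{LS}
-1\le U_\lambda\le0\,,\qquad0\le\Delta U_\lambda\le\frac{\lambda}{2W^2}\,.
\end{equation}
\end{prop}

\begin{proof}
We have $q_0\le q_1$, while Lemma~\ref{L2} and the monotonicity of $Q$ give
\[
q_n\le q_{n+1}\quad\Longrightarrow\quad v_{n+1}\le v_n\quad\Longrightarrow\quad q_{n+1}\le q_{n+2}\,.
\]
By induction, $(q_n)$ is non-decreasing and $(v_n)$ decreases from $v_0=0$ to a limit $U_\lambda\ge-1$.

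Similarly, let $\sigma$ be a subsolution, so that $\Delta\sigma\ge Q(\sigma)(1+\sigma)$ in $\{\sigma>-1\}$. Then $q_0\le Q(\sigma)$ and, by Lemma~\ref{L2},
\[
q_n\le Q(\sigma)\quad\Longrightarrow\quad\sigma\le v_n\quad\Longrightarrow\quad q_{n+1}\le Q(v_n)\le Q(\sigma)\,.
\]
Hence $\sigma\le U_\lambda$.

It remains to show that $U_\lambda$ is a solution. Since $q_n\le q_{n+1}\le Q(v_n)$,
\begin{equation}\label{key}
0\le\Delta v_n=q_n(1+v_n)\le\lambda g_W(v_n)\le\lambda g_W(U_\lambda)\le\frac\lambda{2W^2}\,.
\end{equation}
Therefore $\|\nabla v_n\|_2^2=-\int_Dv_n\Delta v_n\,\rd x\le\lambda\|1/W\|_2^2/2$, and $U_\lambda\in\mathring H^1(D)$. By \eqref{key} we may also write
\[
\Delta v_n=\theta_n\,\lambda g_W(U_\lambda)\qquad\text{with}\qquad0\le\theta_n\le1\,.
\]
In $\{U_\lambda>-1\}$ we have $q_n\to Q(U_\lambda)<\infty$ by \eqref{iter}, and thus $\theta_n\to1$ pointwise. A subsequence of $(\theta_n)$ therefore converges weakly-$*$ in $L_\infty(D)$ to a function $\theta$ with $0\le\theta\le1$ in $D$ and $\theta=1$ in $\{U_\lambda>-1\}$. As $g_W(U_\lambda)\in L_1(D)$ and $v_n\to U_\lambda$ in $L_1(D)$, we conclude that
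\[
\Delta U_\lambda=\theta\,\lambda g_W(U_\lambda)\quad\text{in }\mathcal D'(D)\,.
\]
Thus $U_\lambda$ belongs to $D(\Delta_1)$, is a stationary solution, and satisfies \eqref{LS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Statement (i) is contained in Proposition~\ref{P1}.

(ii) By \eqref{LS}, $\Delta U_\lambda\in L_p(D)$. Hence there is $v\in W_p^2(D)$ with zero trace and $\Delta v=\Delta U_\lambda$, and Lemma~\ref{L1}~(a) applied to $U_\lambda-v$ gives $U_\lambda=v$.

(iii) The function $U_{\lambda_2}$ is a subsolution for the parameter $\lambda_1$.

(iv) Let $\Lambda_z\in[0,\infty]$ be the infimum of those $\lambda>0$ for which $U_\lambda$ is zipped. By (iii), $U_\lambda$ is unzipped for $\lambda<\Lambda_z$ and zipped for $\lambda>\Lambda_z$, so only \eqref{bounds} has to be checked. The function $\sigma:=-e/(3m)$ satisfies $\sigma\ge-1/3$. For $\lambda\le8/(27m)$ we therefore have
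\[
\lambda g_W(\sigma)\le\frac{9\lambda}8\le\frac1{3m}=\Delta\sigma\,.
\]
Thus $\sigma$ is a subsolution and $U_\lambda\ge-1/3$ is unzipped, which gives the lower bound. On the other hand, if $U_\lambda$ is unzipped, then $\Delta U_\lambda=\lambda g_W(U_\lambda)\ge\lambda g_W(0)$ in $D$. By Lemma~\ref{L1}~(a),
\[
\lambda\int_De\,g_W(0)\,\rd x\le\int_De\,\Delta U_\lambda\,\rd x=-\int_DU_\lambda\,\rd x\le|D|\,,
\]
which gives the upper bound.
\end{proof}

\section{The Evolution Problem: Existence}\label{S4}

Here we keep the truncation of $Q$ but do not freeze its argument. Suppressing the variable $x$, we put, for $n\ge1$,
\[
f_n(r):=\min\{n(1+r),\lambda g_W(r)\}\quad\text{for }r\ge-1\,,\qquad f_n(r):=0\quad\text{for }r<-1\,.
\]
Where the minimum is attained by its second entry, $\lambda(1+r+W)^{-3}\le2n$. Hence $f_n$ is Lipschitz continuous in $r$ with constant $2n$. For $r\ge-1$ its primitive satisfies
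\begin{equation}\label{F}
0\le F_n(r):=\int_{-1}^rf_n(s)\,\rd s\le F(r):=\frac\lambda{2W}-\frac{\lambda}{2(1+r+W)}\le\frac\lambda{2W}\,.
\end{equation}
Moreover, $\sup_{r\ge-1}(F-F_n)(r)=\int_{-1}^\infty(\lambda g_W-f_n)(s)\,\rd s\to0$ almost everywhere in $D$. By dominated convergence,
\begin{equation}\label{Fconv}
\int_DF_n(w_n)\,\rd x\longrightarrow\int_DF(w)\,\rd x\qquad\text{if } w_n\ge-1\text{ and }w_n\to w\text{ in }L_2(D)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
With initial value in $\mathring H^1(D)$ and source in $L_2((0,t)\times D)$, the heat equation has a unique solution in $W_2^1(0,t;L_2(D))\cap L_2(0,t;H^2(D)\cap\mathring H^1(D))$. Since $f_n$ is globally Lipschitz continuous, Banach's fixed point theorem provides a global solution $u_n$ in this class to
\begin{equation}\label{approx}
\partial_tu_n-\Delta u_n=-f_n(u_n)\,,\qquad u_n(0)=u_0\,,
\end{equation}
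see \cite[\S7.1.3 and \S9.2.1]{Ev}. Testing with $\min\{1+u_n,0\}$ and $(u_n-M)_+$ gives $-1\le u_n\le M$. Multiplying by $\partial_tu_n$ and integrating gives
\begin{equation}\label{en}
\int_0^t\|\partial_tu_n\|_2^2\,\rd s+\frac12\|\nabla u_n(t)\|_2^2+\int_DF_n(u_n(t))\,\rd x=\frac12\|\nabla u_0\|_2^2+\int_DF_n(u_0)\,\rd x\,.
\end{equation}
By \eqref{F}, each term on the left is bounded independently of $n$ and $t$. The theorems of Rellich and Arzel\`a--Ascoli then yield a subsequence converging to some $u$ in $C([0,t];L_2(D))$ for all $t>0$, and almost everywhere. For every $t>0$ we also have $u_n(t)\rightharpoonup u(t)$ in $\mathring H^1(D)$ and $\partial_tu_n\rightharpoonup\partial_tu$ in $L_2((0,t)\times D)$. Thus $-1\le u\le M$, $u(t)\in\mathcal A$, and $u$ is bounded in $\mathring H^1(D)$. Inequality \eqref{energy} follows from \eqref{Fconv}, \eqref{en}, and weak lower semicontinuity.

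As in Proposition~\ref{P1}, write $f_n(u_n)=\theta_n\lambda g_W(u_n)$. Then $0\le\theta_n\le1$, and $\theta_n\to1$ pointwise in $\{u>-1\}$. Along a further subsequence, $\theta_n$ converges weakly-$*$ in $L_\infty((0,\infty)\times D)$ to some $\theta$ with $0\le\theta\le1$ and $\theta=1$ in $\{u>-1\}$. By \eqref{g} and dominated convergence, $g_W(u_n)\to g_W(u)$ in $L_1((0,t)\times D)$. Hence $f_n(u_n)\rightharpoonup\theta\lambda g_W(u)$ in this space, and
\[
\Delta u=\partial_tu+\theta\lambda g_W(u)\in L_1((0,t)\times D)\,,\qquad\zeta=(\theta-1)\lambda g_W(u)\in\partial\mathbb{I}_{[-1,\infty)}(u)\,.
\]
Testing \eqref{approx} with $\vartheta$ and letting $n\to\infty$ gives \eqref{weak}.

Finally, let $u\ge\kappa-1$ in $(0,T)\times D$. There $u$ solves the heat equation with the bounded source $h:=-\lambda g_W(u)$. Being bounded and in $W_2^1(0,T;L_2(D))$, the function $u$ is H\"older continuous from $[0,T]$ to $L_p(D)$. So is $h$, since $g_W$ has Lipschitz constant at most $\kappa^{-3}$ on $[\kappa-1,\infty)$. The Dirichlet Laplacian, defined on the functions in $W_p^2(D)$ with zero trace, generates an analytic semigroup in $L_p(D)$. For such a generator and a H\"older continuous source, $\partial_tu$ and $\Delta u$ are continuous in $L_p(D)$ for $t>0$, with $u(t)$ in the domain, and they are continuous up to $t=0$ if $u_0$ is in the domain \cite[Theorems~7.3.5 and~4.3.5]{Pazy}. Conversely, if $u\in C^1([0,T);L_p(D))$, then $\Delta u(t)=\partial_tu(t)-h(t)$ converges in $L_p(D)$ as $t\to0$. The generator is closed, so $u_0\in W_p^2(D)$.
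\end{proof}

\begin{thebibliography}{99}

\bibitem{BN82}
C.-M. Brauner and B.~Nicolaenko, \emph{Homographic approximations of free boundary problems characterized by elliptic variational inequalities}, in: Nonlinear Partial Differential Equations and Their Applications, Res. Notes in Math. 70, Pitman, 1982, 86--128.

\bibitem{BS73}
H.~Brezis and W.~A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{DM03}
J.~D\'avila and M.~Montenegro, \emph{Positive versus free boundary solutions to a singular elliptic equation}, J. Anal. Math. 90 (2003), 303--335.

\bibitem{DMO87}
J.~I. D\'{\i}az, J.-M. Morel, and L.~Oswald, \emph{An elliptic equation with singular nonlinearity}, Comm. Partial Differential Equations 12 (1987), 1333--1344.

\bibitem{DFTW20}
L.~Diening, M.~Fornasier, R.~Tomasi, and M.~Wank, \emph{A relaxed Ka\v{c}anov iteration for the $p$-Poisson problem}, Numer. Math. 145 (2020), 1--34.

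\bibitem{Ev}
L.~C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{GhG07}
N.~Ghoussoub and Y.~Guo, \emph{On the partial differential equations of electrostatic MEMS devices: stationary case}, SIAM J. Math. Anal. 38 (2007), 1423--1449.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Ka72}
T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{LWmodel}
Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Heterogeneous dielectric properties in MEMS models}, arXiv:1707.01323 (2017).

\bibitem{LW}
Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{A constrained model for MEMS with varying dielectric properties}, arXiv:1707.03590 (2017).

\bibitem{LS69}
H.~Lewy and G.~Stampacchia, \emph{On the regularity of the solution of a variational inequality}, Comm. Pure Appl. Math. 22 (1969), 153--188.

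\bibitem{Pa00}
M.~C. Palmeri, \emph{Homographic approximation for some nonlinear parabolic unilateral problems}, J. Convex Anal. 7 (2000), 353--374.

\bibitem{Pa80}
S.~V. Patankar, \emph{Numerical Heat Transfer and Fluid Flow}, Hemisphere, 1980.

\bibitem{Pazy}
A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{Pe02}
J.~A. Pelesko, \emph{Mathematical modeling of electrostatic MEMS with tailored dielectric properties}, SIAM J. Appl. Math. 62 (2002), 888--908.

\end{thebibliography}

\end{document}
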